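\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{thm}

\newcommand{\emphbf}[1]{\emph{\textbf{#1}}}
\newcommand{\Wb}{\overline{W}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\op}{op}

\begin{document}

\title[Exact Borel subalgebras and directed bocses]
{A short proof of the correspondence between homological exact Borel
subalgebras and directed bocses}
\author{Claude}
\date{Autonomous unpublished manuscript}

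\begin{abstract}
Brzezi\'nski, Koenig and K\"ulshammer showed that quasi-hereditary algebras
with a homological exact Borel subalgebra correspond bijectively to directed
bocses, compatibly with normality and regularity. We give a short,
self-contained proof that treats both directions at once. It rests on a socle
computation and a highest weight argument.
\end{abstract}

\maketitle

\section{Introduction}

A Verma module over a semisimple complex Lie algebra is induced from a simple
module over a Borel subalgebra. By the Poincar\'e--Birkhoff--Witt theorem this
induction is exact, and the induced module is generated by a one-dimensional
highest weight space. Koenig's exact Borel subalgebras \cite{Koe95} transfer
this picture to quasi-hereditary algebras, with standard modules in place of
Verma modules. Koenig, K\"ulshammer and Ovsienko \cite{KKO14} proved that such
subalgebras exist up to Morita equivalence, by constructing them from directed
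bocses. Brzezi\'nski, Koenig and K\"ulshammer \cite[Theorem 3.13]{BKK20} then
showed that directed bocses yield precisely the homological exact Borel
subalgebras, and that the resulting bijection respects normality and
regularity.

Their proof handles the two directions separately. From bocses to algebras it
relies on \cite[Theorem 11.2]{KKO14} and on the theory of Burt and Butler
\cite{BB91}. From algebras to bocses it uses Koenig's theorem on restrictions
of costandard modules, projectivising bimodules, a theorem of Auslander and
Reiten \cite{AR91}, and a computation of extensions over the enveloping
algebra. Regularity needs a further lemma, due to Ovsienko. Conde
\cite{Con20a} later simplified the statement by showing that normality is
automatic. More recently, Brzezi\'nski, Conde, Koenig and K\"ulshammer
\cite[Section 3]{BCKK26} have returned to these constructions for standardly
stratified algebras. In particular, completing a sketch of Goto, they prove
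directly that the dual algebras of a one-cyclic directed coring are standardly
stratified \cite[Proposition 3.19]{BCKK26}.

The proof given here quotes none of these results. We place both sides of the
bijection inside Sweedler's duality between extensions $B\subseteq\Lambda$ and
$B$-corings, and prove equivalences there, so that each argument serves both
directions. The first step is Theorem~\ref{thm:ext}. It derives from a single
description of a socle both the projectivity of the kernel of the counit and
the criterion for regularity. The second step, Proposition~\ref{prop:borel},
recognises exact Borel subalgebras from the composition factors of the induced
simple modules. A comparison of the two gives the main result,
Theorem~\ref{thm:main}. Only one long exact sequence of $\Ext$-groups occurs.
Costandard modules, projectivising bimodules, extensions of bimodules and
representations of bocses are not needed.

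Several ingredients are borrowed. Proposition~\ref{prop:dual} is due to
Sweedler \cite{Swe75} and Kleiner \cite{Kle84}. The sequences \eqref{eq:ses}
and \eqref{eq:les} go back to \cite{BB91} and are used in \cite{BKK20}. The
description of the last term of \eqref{eq:ses} by indecomposable injectives
appears in \cite[Section 3]{Con20b}. Lemma~\ref{lem:socle}(iii) is a variant of
\cite[Theorem 3.1]{AR91}, and Theorem~\ref{thm:ext}(ii) is a form of
Ovsienko's lemma \cite[Lemma 3.12]{BKK20}. Proposition~\ref{prop:borel} adapts
the classical argument for Verma modules; its closest predecessors are
\cite[Theorem A]{Koe95} and \cite[Proposition 3.19]{BCKK26}. What we contribute
is the shorter route through these statements, all of which are proved below.
\bigskip

{\em Notation.}
The field $\Bbbk$ is algebraically closed. Algebras, modules and bimodules are
finite dimensional over $\Bbbk$, and modules are left modules unless stated
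otherwise. For an algebra $B$ put $J=\rad B$ and $S=B/J$. The simple
$B$-modules are $L_B(1),\dots,L_B(n)$, and $e_i$ is a primitive idempotent such
that $Be_i$ is the projective cover of $L_B(i)$. Thus $\dim e_iN$ is the
multiplicity of $L_B(i)$ in a module $N$, and $I_B(i)=\Hom_\Bbbk(e_iB,\Bbbk)$
is the injective hull of $L_B(i)$. The indecomposable projective
$B$-$B$-bimodules are the $Be_j\otimes_\Bbbk e_iB$. A bimodule $U$ has radical
$\rad U=JU+UJ$ and top $\tp U=U/\rad U$. The space $\Hom_B(U,N)$ is a left
$B$-module by $(b\varphi)(u)=\varphi(ub)$.

\section{Extensions and their dual corings}

This section compares an extension of algebras with its dual coring. The
algebra $B$ is arbitrary here.

\begin{defn}
A \emphbf{$B$-coring} is a $B$-$B$-bimodule $W$ with bimodule maps
$\mu\colon W\to W\otimes_BW$ and $\varepsilon\colon W\to B$ satisfying the
coassociativity and counit axioms. The pair $(B,W)$ is a \emphbf{bocs}, and we
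write $\Wb=\ker\varepsilon$. The bocs is \emphbf{normal} if $W$ contains a
\emphbf{group-like} element, that is, an $\omega$ with $\varepsilon(\omega)=1$
and $\mu(\omega)=\omega\otimes\omega$. Its \emphbf{right algebra} is
$\Hom_B(W,B)$, with product $(st)(w)=\sum t\bigl(w's(w'')\bigr)$, where
$\mu(w)=\sum w'\otimes w''$. This algebra receives $B$ by
$b\mapsto\varepsilon(-)b$.
\end{defn}

The following duality is formal. We include the argument in order to fix the
formulas.

\begin{prop}[\cite{Swe75,Kle84}]\label{prop:dual}
Forming $W=\Hom_{B^{\op}}(\Lambda,B)$ and forming the right algebra are mutually
inverse bijections between the isomorphism classes of
\begin{enumerate}[(a)]
\item extensions $B\subseteq\Lambda$ such that $\Lambda/B$ is a projective right
$B$-module, and
\item $B$-corings $W$ that are projective as left $B$-modules and have
surjective counit.
\end{enumerate}
The group-like elements of $W$ are the right $B$-linear retractions
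$\Lambda\to B$ whose kernel is a right ideal of $\Lambda$. For each $B$-module
$N$ there is an exact sequence of $B$-modules
\begin{equation}\label{eq:ses}
0\longrightarrow N\xrightarrow{\ \eta\ }\Lambda\otimes_BN\cong\Hom_B(W,N)
\longrightarrow\Hom_B(\Wb,N)\longrightarrow 0,
\end{equation}
in which $\eta(v)=1\otimes v$ and the surjection is restriction to $\Wb$.
\end{prop}

\begin{proof}
For a bimodule $X$ put $X^*=\Hom_{B^{\op}}(X,B)$, with $(bfb')(x)=bf(b'x)$.
This is a duality from the bimodules that are projective on the right to those
that are projective on the left, with quasi-inverse $\Hom_B(-,B)$. It reverses
tensor products through the natural isomorphisms
\[
X^*\otimes_BY^*\longrightarrow(Y\otimes_BX)^*,\qquad
f\otimes g\longmapsto\bigl(y\otimes x\mapsto f(g(y)x)\bigr),
\]
which are compatible with associativity and with $B^*\cong B$. So it matches
algebra structures $\Lambda\otimes_B\Lambda\to\Lambda\leftarrow B$ with coring
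structures on $W=\Lambda^*$. Explicitly,
\[
\varepsilon(f)=f(1)\quad\text{and}\quad f(xy)=\sum f'\bigl(f''(x)y\bigr),
\quad\text{where }\mu(f)=\sum f'\otimes f''.
\]
These formulas say that evaluation identifies $\Lambda$ with the right algebra
of $W$. The map $B\to\Lambda$ is a split monomorphism of right modules if and
only if its dual $\varepsilon$ is a split epimorphism of left modules, that is,
surjective. This gives the bijection.

By the same formulas, $\omega$ is group-like if and only if $\omega(1)=1$ and
$\omega\bigl((x-\omega(x))y\bigr)=0$ for all $x,y\in\Lambda$. The first
condition says that $\omega$ is a retraction. Its kernel then consists of the
elements $x-\omega(x)$, so the second says that the kernel is a right ideal.

Finally, apply $\Hom_B(-,N)$ to $0\to\Wb\to W\to B\to 0$, which splits as a
sequence of left modules. Since $\Lambda_B$ is projective,
$x\otimes v\mapsto(f\mapsto f(x)v)$ is an isomorphism
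$\Lambda\otimes_BN\to\Hom_B(W,N)$. It turns $\eta$ into $\Hom_B(\varepsilon,N)$.
\end{proof}

The next lemma contains all that we need to know about bimodules.

\begin{lem}\label{lem:socle}
Let $U$ be a $B$-$B$-bimodule.
\begin{enumerate}[(i)]
\item $\soc\Hom_B(U,S)=\Hom_B(\tp U,S)$.
\item $\Hom_B(Be_j\otimes_\Bbbk e_iB,N)\cong I_B(i)^{\dim e_jN}$ for each
$B$-module $N$.
\item If $U$ is projective as a left module and $\Hom_B(U,S)$ is injective, then
$U$ is a projective bimodule.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Every $\varphi\in\Hom_B(U,S)$ vanishes on $JU$, and $J\varphi=0$ means that
it vanishes on $UJ$ as well.

(ii) Both sides are isomorphic to $\Hom_\Bbbk(e_iB,e_jN)$.

(iii) Let $p\colon P\to U$ be a projective cover of bimodules. It induces an
isomorphism of tops, so by (i) the submodule $\Hom_B(U,S)$ of $\Hom_B(P,S)$
contains the socle. Being injective, this submodule is a direct summand, and
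hence it is all of $\Hom_B(P,S)$. As $p$ splits as a map of left modules, it
follows that $\Hom_B(\ker p,S)=0$. Thus $\ker p=0$.
\end{proof}

When $\Lambda_B$ is projective, induction is exact and gives maps
\[
\alpha^r_{M,N}\colon\Ext^r_B(M,N)\longrightarrow
\Ext^r_\Lambda(\Lambda\otimes_BM,\Lambda\otimes_BN).
\]
The extension is called \emphbf{homological} if, for all $B$-modules $M$ and
$N$, these maps are surjective for $r\geq1$ and injective for $r\geq2$.

\begin{thm}\label{thm:ext}
Let $\Lambda$ and $W$ correspond as in Proposition~\ref{prop:dual}.
\begin{enumerate}[(i)]
\item The following statements are equivalent:
\begin{enumerate}[(1)]
\item The extension $B\subseteq\Lambda$ is homological.
\item $\alpha^1_{S,S}$ is surjective and $\alpha^2_{S,S}$ is injective.
\item $\Wb$ is a projective bimodule.
\end{enumerate}
\item Choose any $\omega\in W$ with $\varepsilon(\omega)=1$, and define
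$\partial\colon B\to\Wb$ by $\partial(a)=\omega a-a\omega$. Then
$\alpha^1_{S,S}$ is injective if and only if $\partial(J)\subseteq\rad\Wb$.
\end{enumerate}
\end{thm}

\begin{proof}
If $P_\bullet$ is a projective resolution of $M$, then
$\Lambda\otimes_BP_\bullet$ is one of $\Lambda\otimes_BM$. The adjunction
$\Hom_\Lambda(\Lambda\otimes_BP_\bullet,\Lambda\otimes_BN)\cong
\Hom_B(P_\bullet,\Lambda\otimes_BN)$ sends $1\otimes f$ to $\eta f$, so it
identifies $\alpha^r_{M,N}$ with $\Ext^r_B(M,\eta)$. The long exact sequence of
\eqref{eq:ses} therefore breaks into exact sequences
\begin{equation}\label{eq:les}
0\longrightarrow\operatorname{coker}\alpha^r_{M,N}\longrightarrow
\Ext^r_B\bigl(M,\Hom_B(\Wb,N)\bigr)\longrightarrow
\ker\alpha^{r+1}_{M,N}\longrightarrow0\qquad(r\geq0).
\end{equation}

(i) Clearly (1) implies (2). If (2) holds, then
$\Ext^1_B(S,\Hom_B(\Wb,S))=0$ by \eqref{eq:les}, so $\Hom_B(\Wb,S)$ is
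injective. As a left module, $\Wb$ is a summand of $W$ and hence projective.
Now Lemma~\ref{lem:socle}(iii) gives (3). If (3) holds, then every
$\Hom_B(\Wb,N)$ is injective by Lemma~\ref{lem:socle}(ii), and \eqref{eq:les}
gives (1).

(ii) Take $r=0$ and $M=N=S$ in \eqref{eq:les}, and recall that
$\Hom_B(S,-)=\soc$. We see that $\alpha^1_{S,S}$ is injective if and only if
restriction $\Hom_B(W,S)\to\Hom_B(\Wb,S)$ is surjective on socles. By
Lemma~\ref{lem:socle}(i), the map on socles is obtained by applying
$\Hom_B(-,S)$ to the map $\tp\Wb\to\tp W$ of semisimple left modules. So it is
surjective exactly when the latter map is injective, that is, when
$\Wb\cap\rad W=\rad\Wb$. From $W=\Wb+B\omega=\Wb+\omega B$ we get
\[
\rad W=\rad\Wb+J\omega+\omega J=\bigl(\rad\Wb+\partial(J)\bigr)+J\omega .
\]
The counit vanishes on the bracket and is injective on $J\omega$. Hence
$\Wb\cap\rad W=\rad\Wb+\partial(J)$, which proves the claim.
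\end{proof}

\section{Exact Borel subalgebras and directed bocses}

We now specialise to directed algebras $B$. For background on quasi-hereditary
algebras see \cite{DR92}. The first definition below is the one described in
\cite[Remark 3.3(ii)]{BKK20}.

\begin{defn}
Let $\Lambda$ have simple modules $L_\Lambda(1),\dots,L_\Lambda(n)$. The
\emphbf{standard module} $\Delta(j)$ is the largest quotient of the projective
cover of $L_\Lambda(j)$ having no composition factor $L_\Lambda(i)$ with $i>j$.
The algebra $\Lambda$ is \emphbf{quasi-hereditary} if
$\End_\Lambda(\Delta(j))\cong\Bbbk$ for all $j$ and ${}_\Lambda\Lambda$ is
filtered by standard modules. An algebra $B$ is \emphbf{directed} if it is
quasi-hereditary with simple standard modules, or equivalently if $e_iJe_j=0$
for $i\leq j$.
\end{defn}

For directed $B$, the composition factors of $Je_j$ have indices greater than
$j$, and those of $I_B(i)$ have indices at most $i$.

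\begin{defn}[\cite{Koe95,BKK20}]
An \emphbf{exact Borel subalgebra} of a quasi-hereditary algebra $\Lambda$ is a
directed subalgebra $B$, with the same number of simple modules, such that
$\Lambda_B$ is projective and $\Lambda\otimes_BL_B(j)\cong\Delta(j)$ for all
$j$. It is called
\begin{itemize}
\item \emphbf{homological} if the extension $B\subseteq\Lambda$ is homological;
\item \emphbf{normal} if there is a right $B$-linear retraction $\Lambda\to B$
whose kernel is a right ideal of $\Lambda$;
\item \emphbf{regular} if it is normal and $\alpha^r_{L,L'}$ is bijective for all
$r\geq1$ and all simple $B$-modules $L,L'$.
\end{itemize}
\end{defn}

In the following criterion, $\Lambda$ is not assumed to be quasi-hereditary, and
nothing is assumed about the number of its simple modules.

\begin{prop}\label{prop:borel}
Let $B$ be a directed subalgebra of $\Lambda$ such that $\Lambda_B$ is
projective. Put $V(j)=\Lambda\otimes_BL_B(j)$. The following statements are
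equivalent:
\begin{enumerate}[(1)]
\item For a suitable numbering of its simple modules, $\Lambda$ is
quasi-hereditary with exact Borel subalgebra $B$.
\item $\dim e_iV(j)=\delta_{ij}$ whenever $i\geq j$.
\item $\Lambda/B$ is a projective right $B$-module, and the dual coring satisfies
$e_i\Hom_B(\Wb,L_B(j))=0$ whenever $i\geq j$.
\end{enumerate}
\end{prop}

\begin{proof}
Inducing $0\to Je_j\to Be_j\to L_B(j)\to0$ gives an exact sequence
\[
0\longrightarrow K(j)\longrightarrow\Lambda e_j\longrightarrow V(j)
\longrightarrow0,
\]
in which $K(j)$ is filtered by modules $V(l)$ with $l>j$.

$(1)\Rightarrow(2)$. Here $V(j)=\Delta(j)$, and
$\Hom_\Lambda(\Delta(l),\Delta(j))=0$ for $l>j$. For $i\geq j$ we thus have
$\Hom_\Lambda(K(i),V(j))=0$. So
$e_iV(j)\cong\Hom_\Lambda(\Lambda e_i,V(j))\cong
\Hom_\Lambda(\Delta(i),\Delta(j))$, which has dimension $\delta_{ij}$.

$(2)\Rightarrow(1)$. As a quotient of $\Lambda e_j$, the module $V(j)$ is
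generated by the line $e_jV(j)$. Hence $\End_\Lambda(V(j))\cong\Bbbk$. Moreover
$e_j$ annihilates every proper submodule, and so also the sum of all of them.
Therefore $V(j)$ has a simple top $L_\Lambda(j)$, and $j$ is the largest index
with $e_jL_\Lambda(j)\neq0$. In particular, these simple modules are pairwise
non-isomorphic. Inducing a composition series of ${}_BB$ gives a filtration of
${}_\Lambda\Lambda$ by the $V(j)$, so there are no other simple
$\Lambda$-modules.

It remains to identify $V(j)$ with $\Delta(j)$. For $i>j$, the idempotent $e_i$
annihilates $V(j)$ but not $L_\Lambda(i)$. So $L_\Lambda(i)$ is not a
composition factor of $V(j)$, and there is a surjection $\Delta(j)\to V(j)$.
The map $\Lambda e_j\to V(j)$ lifts to $\Lambda e_j\to\Delta(j)$, and the lift
is surjective because $\Delta(j)$ has a simple top. It vanishes on $K(j)$,
because for $l>j$ the top of $V(l)$ does not occur in $\Delta(j)$. Thus each of
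$V(j)$ and $\Delta(j)$ is a quotient of the other, and they are isomorphic.

$(2)\Leftrightarrow(3)$. Assume (2). The image of $\eta\colon L_B(j)\to V(j)$
generates $V(j)\neq0$, so $\eta$ is injective. Its kernel is
$\Tor_1^B(\Lambda/B,L_B(j))$. As this vanishes for all $j$, the right module
$\Lambda/B$ is projective. So \eqref{eq:ses} is available under either
hypothesis, and it gives
$\dim e_iV(j)=\delta_{ij}+\dim e_i\Hom_B(\Wb,L_B(j))$.
\end{proof}

We turn to the other side of the correspondence.

\begin{defn}\label{def:directed}
A bocs $(B,W)$ is \emphbf{directed} if $B$ is directed, $\varepsilon$ is
surjective, and $\Wb$ is a direct sum of bimodules $Be_j\otimes_\Bbbk e_iB$ with
$i<j$. A directed bocs with a group-like element $\omega$ is \emphbf{regular} if
$\partial(J)\subseteq\rad\Wb$, where $\partial(a)=\omega a-a\omega$.
\end{defn}

Surjectivity of the counit is implicit in \cite{BKK20} and explicit in
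\cite{Con20a}. The formulation of regularity is taken from
\cite[Section 3.1]{BJ24}. By Theorem~\ref{thm:ext}(ii) it does not depend on
$\omega$. Remarks~\ref{rmk:generators} and~\ref{rmk:normal} check that it agrees
with the formulation by generators used in \cite{BKK20}.

\begin{thm}[{\cite[Theorem 3.13]{BKK20}}]\label{thm:main}
Passing to the dual coring and passing to the right algebra are mutually inverse
bijections
\[
\left\{\begin{array}{c}\text{quasi-hereditary algebras with a}\\
\text{homological exact Borel subalgebra}\end{array}\right\}
\longleftrightarrow
\bigl\{\text{directed bocses}\bigr\},
\]
where both sides are taken up to isomorphisms preserving the numbering of the
simple modules. Normal subalgebras correspond to normal bocses, and regular
subalgebras correspond to regular bocses.
\end{thm}

\begin{proof}
Fix a directed algebra $B$. If $B$ is an exact Borel subalgebra of $\Lambda$,
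then $\Lambda/B$ is projective on the right by Proposition~\ref{prop:borel}. If
$(B,W)$ is directed, then $W\cong\Wb\oplus B$ is projective on the left. So both
sides lie within the bijection of Proposition~\ref{prop:dual}. Let $\Lambda$ and
$W$ be any pair that correspond under it.

By Theorem~\ref{thm:ext}(i), the extension is homological if and only if
\[
\Wb\cong\bigoplus_{i,j}(Be_j\otimes_\Bbbk e_iB)^{m_{ji}}
\]
for some integers $m_{ji}\geq0$. In that case
$\Hom_B(\Wb,L_B(j))\cong\bigoplus_iI_B(i)^{m_{ji}}$ by
Lemma~\ref{lem:socle}(ii). The largest index of a composition factor of $I_B(i)$
is $i$. So condition (3) of Proposition~\ref{prop:borel} holds if and only if
$m_{ji}=0$ for $i\geq j$. Altogether, $\Lambda$ is quasi-hereditary with
homological exact Borel subalgebra $B$ if and only if $(B,W)$ is directed.

The two notions of normality agree by Proposition~\ref{prop:dual}. By
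Theorem~\ref{thm:ext}(i), a normal exact Borel subalgebra is regular if and only
if it is homological and $\alpha^1_{S,S}$ is injective. By
Theorem~\ref{thm:ext}(ii), this injectivity is the regularity of the bocs.
\end{proof}

The two remarks that follow concern conventions only.

\begin{rmk}\label{rmk:generators}
Fix a decomposition of $\Wb$ as in Definition~\ref{def:directed}, and call
$e_j\otimes e_i$ the generator of a summand $Be_j\otimes_\Bbbk e_iB$. In
\cite[Proposition 3.10, Definition 3.11]{BKK20}, a bocs is regular if there is
no $a$ with
\begin{equation}\label{eq:superfluous}
\partial(a)=\lambda\psi+\sum_rc_r\psi_rb_r,
\end{equation}
where $0\neq\lambda\in\Bbbk$, $b_r,c_r\in B$, and $\psi_r\neq\psi$ are
generators. With $a$ ranging over $J$, this is our condition. Indeed, the right
hand side of \eqref{eq:superfluous} is not in $\rad\Wb$. For the converse, use
the Leibniz rule
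\[
\partial(bac)=\partial(b)ac+b\,\partial(a)c+ba\,\partial(c).
\]
It shows that $\partial$ induces a bimodule map $J\to\tp\Wb$. If this map is
non-zero, then it is non-zero on some $a\in e_jJe_i$. So $\partial(a)$ has a
non-zero component in a summand $Be_j\otimes_\Bbbk e_iB$, with generator $\psi$,
say. Now take $b=e_j$ and $c=e_i$ in the rule. The outer terms contribute
nothing to this component, since $e_iJe_i=0=e_jJe_j$. The middle term
contributes an element of $e_jBe_j\otimes_\Bbbk e_iBe_i=\Bbbk\psi$. Hence
$\partial(a)$ has the form \eqref{eq:superfluous}.
\end{rmk}

\begin{rmk}\label{rmk:normal}
One may let $a$ range over all of $B$, provided that $\omega$ commutes with a
semisimple subalgebra $B_0$ complementary to $J$, for then
$\partial(B)=\partial(J)$. Such an $\omega$ exists for every exact Borel
subalgebra. This is Conde's normality theorem \cite{Con20a} in a slightly more
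precise form, and it can be read off from Proposition~\ref{prop:borel}.

Let $f_j$ be the central idempotent of $B_0$ belonging to $L_B(j)$, and put
$g_j=f_{j+1}+\dots+f_n$. By conditions (2) and (3), $f_j\Lambda=f_jB\oplus X_j$,
where the right $B$-module $X_j$ is a direct sum of modules $e_lB$ with $l>j$.
As $f_jBg_j=0$, we get $X_j=f_j\Lambda g_jB$. Also $g_j\Lambda$ is a direct sum
of such modules, so $g_j\Lambda=g_j\Lambda g_jB$ and
$X_j=f_j\Lambda g_j\Lambda$. Thus $\bigoplus_jX_j$ is a right ideal of $\Lambda$
that is complementary to $B$ and stable under left multiplication by $B_0$. The
retraction with this kernel is the required $\omega$.
\end{rmk}

Our last example shows a regular and a non-regular bocs in one family. It also
shows that some convention on $a$ or $\omega$ is necessary.

\begin{ex}
For $t\in\Bbbk$, let $\Lambda_t$ be the path algebra of the quiver with arrows
$a\colon1\to2$ and $x\colon2\to1$, modulo the relation $ax=te_2$. It has basis
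$e_1,e_2,a,x,xa$. Let $B$ be spanned by $e_1,e_2,a$. Then
$\Lambda_t=B\oplus xB$ with $xB\cong e_2B$, and
$\Wb=\Bbbk\psi\cong Be_2\otimes_\Bbbk e_1B$, where $\psi(x)=e_2$. By
Theorem~\ref{thm:main}, $\Lambda_t$ is quasi-hereditary with homological exact
Borel subalgebra $B$.

The retraction $\omega$ with kernel $xB$ is group-like, and
$\partial(a)=t\psi$. So $B$ is regular precisely for $t=0$. For $t\neq0$ one
obtains the non-regular subalgebra of $\Bbbk\times M_2(\Bbbk)$ from
\cite[Appendix A.2]{KKO14}. The element $\omega+\psi$ is group-like too, and its
commutator with $e_1$ is $\psi$. Hence, for this group-like element,
\eqref{eq:superfluous} has a solution outside $J$ even when $t=0$.
\end{ex}

\end{document}
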